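\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,algorithm,algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{Perfect Sampling of Queues with Hawkes Arrivals\\ under the Stability Condition Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a perfect sampling algorithm for the steady-state workload of the Hawkes/GI/1 queue whose expected complexity is finite whenever the queue is stable. No tail condition is placed on the excitation function, and the service time needs only a finite mean. The algorithm uses samples of the birth time, the service time and the size-biased service time. Its complexity has a finite $p$-th moment whenever the service time has one. For light-tailed service times, a simpler algorithm has a complexity with an exponential moment, again for every excitation function. The main algorithm rests on a Pollaczek--Khinchine formula for Hawkes arrivals. We also prove that, under stability alone, no algorithm using the same samples can guarantee a moment of order above one.
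\end{abstract}

\section{Introduction}\label{sec:intro}
Hawkes processes model arrivals that trigger further arrivals. In finance, seismology and communication, the triggering effect is often found to decay like a power of time, and the work brought by an arrival may be heavy-tailed as well. A simulation started from an empty system can then approach equilibrium very slowly, which makes exact samples from the steady state especially useful.

Infinite-server queues with Hawkes input can be treated analytically (\cite{DawPender}, \cite{Koops}). For the single-server queue, Chen \cite[Theorem 2]{Chen} gave a perfect sampling algorithm whose complexity has an exponential moment. It requires exponential moments of both the birth time and the service time, and the ability to sample their exponential tiltings. The steady-state analysis in \cite{ChenHong} also assumes light-tailed birth times, and we know of no perfect sampler for this queue under weaker conditions. For the Hawkes process itself, the algorithms of \cite{MR}, \cite{Chen} and \cite{ChenWang} generate all clusters that straddle a given time. There are infinitely many of these when the birth time has infinite mean. Petrillo \cite[Section S6.1]{Petrillo} avoids this on a bounded window by distinguishing one event of each cluster. The workload, however, depends on the whole past.

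Heavy-tailed service times cause a separate difficulty. For renewal arrivals, \cite{EnsorGlynn} treats light tails, and \cite{BW} obtains finite expected complexity under a moment of order $2+\varepsilon$. As explained in \cite{BW}, the time back to the last idle period has infinite mean when the service time has infinite variance. An efficient algorithm therefore cannot simulate the current busy period. With Poisson arrivals, the Pollaczek--Khinchine formula provides a way around it.

In this paper we remove both tail assumptions of \cite{Chen}. Theorem \ref{thm:light} obtains the conclusion of \cite[Theorem 2]{Chen} with no condition on the birth time. Our main result, Theorem \ref{thm:main}, gives finite expected complexity for every stable Hawkes/GI/1 queue. Theorem \ref{thm:lower} shows that, in this generality, the first moment is the best that an algorithm based on sampling can guarantee.

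The main algorithm has two ingredients. The first is an identity in distribution (Theorem \ref{thm:PK}). The workload equals the Pollaczek--Khinchine sum of the M/GI/1 queue with the same load, plus a correction that is read off a short stretch of input following an idle time. The second is a way to condition the Hawkes process on the server being idle, an event that involves the infinite past. We compare the partly revealed input with a stationary copy, whose idle probability is known exactly. When a very large job keeps the copy busy, the outcome of the comparison is known without simulating the path back to that job.

Section \ref{sec:model} describes the model. Section \ref{sec:alg} presents the algorithms and their analysis, Section \ref{sec:lower} states the lower bound, and Section \ref{sec:conclusion} lists what remains open. The longer estimates are proved in the Appendices.

\section{Model and Assumptions}\label{sec:model}
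\subsection{Hawkes Process}
The Hawkes process has background intensity $\lambda_0>0$ and excitation function $h_1f(\cdot)$. Here $0<h_1<1$, and $f$ is the density of a positive random variable $b$, the \textit{birth time}. Service times are i.i.d.\ copies of a positive random variable $V$ with law $G$ and mean $\mu$. We put $\lambda=\lambda_0/(1-h_1)$ and $\rho=\lambda\mu$.

A \textit{job} is a pair $(t,v)$ of an arrival time and a service time. If $\xi$ is a set of jobs, or a collection of such sets, then $\xi(B)$ is the total service time of its jobs that arrive in $B\subset\mathbb R$. Its \textit{work} is $w(\xi)=\xi(\mathbb R)$, its number of jobs is $\#\xi$, and $\theta_t\xi$ is $\xi$ with the time origin moved to $t$. We use the construction of \cite{HawkesOakes}.

\begin{definition}(Cluster Representation)
A cluster started at time $t$ consists of a job at $t$ and all its descendants. Independently, each job has a Poisson$(h_1)$ number of children, born after i.i.d.\ delays with density $f$, and a service time with law $G$. Independent clusters are started at the points of a Poisson process of rate $\lambda_0$ on $\mathbb R$. We denote the resulting Poisson process of clusters by $\Phi$.
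\end{definition}

The arrival times in $\Phi$ are almost surely distinct and form the stationary Hawkes process, which is ergodic and has rate $\lambda$. A cluster \textit{meets} a set if one of its jobs arrives in that set.

\begin{definition}(Palm Cluster)
Draw $n$ with $P(n=j)=(1-h_1)h_1^j$, $j\ge0$, and independent birth times $b_1,\dots,b_n$. The Palm cluster $\hat C$ is the union of independent clusters started at $0,-b_1,\dots,-(b_1+\dots+b_n)$. Its job at time $0$ is called tagged, and $\hat C^-$ is the set of its jobs at negative times.
\end{definition}

The size $\#\hat C$ is a geometric sum of subcritical Poisson Galton--Watson totals, so it has an exponential moment. The following formula is standard.

\begin{proposition}\label{prop:palm}
Let $\hat C$ be independent of $\Phi$. For measurable $F\ge0$,
\[
E\sum_{C\in\Phi}\sum_{(t,v)\in C}F\big(t,\theta_tC,\theta_t(\Phi\setminus\{C\})\big)=\lambda\int_{\mathbb R}E[F(t,\hat C,\Phi)]\,dt .
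\]
In particular,
\begin{equation}\label{eq:extreme}
E[\#\hat C;\text{ the tagged job is the first}]=E[\#\hat C;\text{ the tagged job is the last}]=1 .
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:palm}]
Restrict the sum to jobs of generation $j$. Apply the Mecke equation \cite[Chapter 4]{LastPenrose} to $\Phi$, and then to the offspring processes of the $j$ ancestors. The result is $\lambda_0h_1^j\int E[F(t,\hat C,\Phi)\mid n=j]\,dt$, and we sum over $j$. For \eqref{eq:extreme}, sum $\#C$ over the clusters whose first (or last) job lies in $[0,1]$. The mean of this sum is $\lambda_0/(1-h_1)=\lambda$.
\end{proof}

\subsection{$Hawkes/GI/1$ Queue}
The jobs of $\Phi$ are served in order of arrival by a server of unit speed. Let $\hat V$ have the size-biased law $vG(dv)/\mu$, and let $U$ be an independent uniform variable on $[0,1]$. We make two assumptions throughout.

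\begin{assumption}\label{asp:stable}
The queue is stable, that is, $\rho<1$.
\end{assumption}
\begin{assumption}\label{asp:sample}
The numbers $\lambda_0,h_1,\mu$ are known, and $b$, $V$ and $\hat V$ can be sampled.
\end{assumption}

Assumption \ref{asp:sample} does not restrict the tails. The variable $U\hat V$ is the residual service time, which already appears in the Pollaczek--Khinchine formula for Poisson arrivals. In the setting of \cite{Chen}, one obtains $\hat V$ by drawing $v$ from the tilting of $G$ with parameter $\eta>0$ and accepting it with probability $\eta ve^{-\eta v}$.

The stationary workload, or virtual waiting time, is
\[
W(t)=\sup_{u\ge0}\{\Phi[t-u,t]-u\},
\]
and $P(W(0)=0)=1-\rho$; see \cite{Loynes} and \cite{BB}. Our goal is to sample $W_\infty\stackrel d=W(0)$.

As in \cite{Chen}, the \textit{complexity} $N$ of an algorithm is the number of random variables it generates. The remaining work in our algorithms consists of elementary arithmetic and keeping the jobs in time order. We write $\|\cdot\|_p$ for the $L^p$ norm. The letter $\kappa$ denotes a finite constant that may change from line to line and may depend on the model, the algorithm parameters and $p$.

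\section{Simulation Algorithms}\label{sec:alg}
\subsection{Scanning the Hawkes Process}\label{subsec:scan}
We reveal $\Phi$ by a sequential form of the distinguished-event method of \cite{Petrillo}. Suppose that the clusters meeting a compact interval $J$, possibly a single point, have been dealt with. A \textit{scan} moves one endpoint of $J$ outwards at unit speed. At the times of a Poisson process of rate $\lambda$, it generates a \textit{candidate}: an independent Palm cluster whose tagged job is placed at the moving endpoint. The candidate is \textit{kept} if none of its other jobs lies in the current interval.

Every cluster that meets the enlarged interval but not $J$ has exactly one job that the endpoint reaches first. By Proposition \ref{prop:palm} and Poisson thinning, the kept candidates therefore have the law of these clusters of $\Phi$. They form a Poisson process indexed by scanning time, so a scan may be ended at a stopping time. The clusters that miss the interval reached are then conditionally Poisson, with their original intensity.

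Consider the first $t$ units of a scan. Let $K(t)$ be the total work of the kept candidates. Let $\Gamma(t)$ be the sum, over all candidates, of their work and the number of random variables used for them. Thus $\Gamma$ is a compound Poisson process and $K\le\Gamma$. Put
\[
T^*(z)=\inf\{t\ge0:t-K(t)>z\},\qquad z\ge0 .
\]
Finally, let $\Phi^L$ be the set of clusters of $\Phi$ that meet $[0,L]$.

\begin{proposition}\label{prop:scan}
The following bounds hold uniformly in $J$ and in the direction of the scan.
\begin{enumerate}[(1)]
\item If $p\ge1$ and $E[V^p]<\infty$, then $\|T^*(z)+\Gamma(T^*(z))\|_p\le\kappa(1+z)$ and $\|\Gamma(L)\|_p\le\kappa(1+L)$. Moreover, $\|\Phi^L(-\infty,0)\|_p=o(L)$ as $L\to\infty$.
\item If $V$ has an exponential moment, there are $\delta_0>0$ and $\kappa$ such that
\[
E\exp\{\delta(T^*(z)+\Gamma(T^*(z)))\}\le e^{\kappa\delta(1+z)},\qquad 0\le\delta\le\delta_0,\ z\ge0 .
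\]
\end{enumerate}
\end{proposition}

The proof, given in Appendix \ref{apdx:scan}, uses no moment of $b$.

\subsection{Perfect Sampling with Light-Tailed Service Times}
Our first algorithm alternates downward and upward pieces of the backward path, as in \cite{BS} and \cite{BW}. As in \cite{Chen}, the whole work of a cluster is charged as soon as the cluster is found. The upward pieces, however, come from a stationary copy of the input and need no exponential tilting.

\subsubsection{The Ladder Step}
Let $\tau=\inf\{u>0:\Phi[-u,0)>u\}$. The next proposition is a case of the ladder height theorem for stationary input (\cite{MS}, \cite{AS}). We include a short proof.

\begin{proposition}\label{prop:ladder}
Let $C^*$ be a Palm cluster, independent of $\Phi$, whose tagged job is given the service time $\hat V$. Put
\[
\Phi^*=\Phi\cup\{C^*\},\qquad r=U\hat V,\qquad \tau^*=\inf\{t\ge0:t-\Phi^*(0,t]>\hat V-r\}.
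\]
Then $P(\tau<\infty)=\rho$. Given $\tau<\infty$, the triple $(\Phi,\tau,\Phi[-\tau,0)-\tau)$ has the law of $(\theta_{\tau^*}\Phi^*,\tau^*,r)$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:ladder}]
We have $\tau=t$ exactly when there is a job $(-t,v)$ such that $\Phi[-u,0)\le u$ for all $u<t$ and $v>t-\Phi(-t,0)$. Let $\Phi'=\Phi\cup\{\hat C\}$, let $V$ be the tagged service time, and put $S(t)=t-\Phi'(0,t)$. Proposition \ref{prop:palm} gives
\[
E[F(\Phi,\tau);\tau<\infty]=\lambda E\int_0^\infty F(\theta_t\Phi',t)\,1\Big(S(t)=\sup_{s\le t}S(s),\ S(t)<V\Big)dt .
\]
The running supremum of $S$ is continuous. It grows at unit rate where it equals $S$ and is constant elsewhere. Taking its value $a$ as the variable of integration gives $\lambda E\int_0^VF(\theta_{t(a)}\Phi',t(a))\,da$, where $t(a)$ is the passage time of $S$ over $a$. The measure $\lambda G(dv)1(0<a<v)\,da$ is $\rho$ times the law of $(\hat V,\hat V-r)$. Finally, $\Phi^*[0,\tau^*)-\tau^*=r$.
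\end{proof}

A \textit{ladder step} draws $\hat V$, $U$ and $C^*$, scans $\Phi$ to the right from $0$ until $\tau^*$, and moves the origin to $\tau^*$. It produces the clusters meeting $[-\tau,0]$ under $P(\cdot\mid\tau<\infty)$. Scanning $L$ units further produces $\Phi^L$ as well. Note that the overshoot $r$ is known before the scan begins.

\subsubsection{States and Descents}
A \textit{state} is a triple $\sigma=(L,x,\Psi)$, where $0\le x\le L$ and $\Psi$ is a finite set of jobs at negative times. It describes a situation in which $[0,L]$ has been explored and $\Psi$ holds the earlier jobs of the clusters found there. Define
\[
X_\sigma(u)=(\Phi\setminus\Phi^L)[-u,0)+\Psi[-u,0)-u,\qquad M_\sigma=\Big(\sup_{u\ge0}X_\sigma(u)-x\Big)^+ .
\]
Then $W_\infty\stackrel d=M_{(0,0,\emptyset)}$. Exploring a further interval $[-t,0)$ yields the \textit{gain} and the new state
\[
g_t=\Big(\sup_{u\le t}X_\sigma(u)-x\Big)^+,\qquad \sigma_t=(L+t,x_t,\Psi_t),\qquad x_t=x+g_t-X_\sigma(t).
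\]
Here $\Psi_t$ consists of the jobs before $-t$ that belong to $\Psi$ or to a cluster of $\Phi\setminus\Phi^L$ meeting $[-t,0)$, with the origin moved to $-t$. Since $X_\sigma$ decreases at most at unit rate, $0\le x_t\le x+t$.

Let $\mathcal F_t$ be generated by the clusters meeting $[-t,L]$ and by any auxiliary variables independent of $\Phi$. For a stopping time $S$, such as $\tau$, the strong Markov property of the Poisson process gives
\begin{equation}\label{eq:markov}
\text{on }\{S<\infty\},\text{ given }\mathcal F_S,\quad M_\sigma-g_S\ \text{ has the law of }\ M_{\sigma'}\text{ with }\sigma'=\sigma_S .
\end{equation}

Call $(w(\Psi)-x)^+$ the \textit{deficit} of $\sigma$, and call $\sigma$ \textit{ready} if its deficit is zero. Since $X_\sigma(u)\le\Phi[-u,0)-u+w(\Psi)$,
\begin{equation}\label{eq:ready}
\text{if $\sigma$ is ready and $\tau=\infty$, then }M_\sigma=0 .
\end{equation}
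Let $K(t)$ be the work of the clusters of $\Phi\setminus\Phi^L$ meeting $[-t,0)$. The definitions give
\begin{equation}\label{eq:deficit}
x_t-w(\Psi_t)\ge x-w(\Psi)+t-K(t).
\end{equation}
A \textit{descent} scans to the left from $J=[0,L]$ until $\sigma_t$ is ready. By \eqref{eq:deficit}, a descent from deficit $z$ ends by time $T^*(z)$. For a ladder step from a ready state, with $T^*$ and $\Gamma$ referring to its own scan, the definition of $\tau^*$ and \eqref{eq:deficit} give
\begin{equation}\label{eq:ladderbound}
\tau^*\le T^*(w(C^*)),\qquad \text{deficit of }\sigma_\tau\ \le\ w(C^*)+\Gamma(\tau^*).
\end{equation}

\begin{algorithm}[ht]
\caption{Perfect Sampling of $W_\infty$ along the Backward Path}\label{alg:path}
\begin{algorithmic}
\STATE 1. Set $\sigma=(0,0,\emptyset)$ and $M=0$.
\STATE 2. With probability $1-\rho$, \textbf{return} $M$.
\STATE 3. Perform a ladder step. Add $g_\tau$ to $M$ and replace $\sigma$ by $\sigma_\tau$.
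\STATE 4. Perform a descent. Add its gain to $M$, update $\sigma$, and go to Step 2.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:light}
Algorithm \ref{alg:path} terminates almost surely, and its output has the law of $W_\infty$. If $V$ has an exponential moment, then $E[e^{\delta N}]<\infty$ for some $\delta>0$, whatever the birth time density $f$.
\end{thm}
\begin{proof}[Proof of Theorem \ref{thm:light}]
The state in Step 2 is ready. By \eqref{eq:markov}, \eqref{eq:ready} and Proposition \ref{prop:ladder}, the law of $M_\sigma$ is a mixture. With weight $1-\rho$ it is the point mass at $0$. With weight $\rho$ it is the law of the gains of Steps 3 and 4 plus $M_{\sigma'}$, where $\sigma'$ is the resulting state. Each round is finite by Proposition \ref{prop:scan}, and the number of rounds is geometric. Iterating $n$ times shows that the output is within $\rho^n$ of $W_\infty$ in total variation, for every $n$.

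Suppose that $V$, and hence $\hat V$, has an exponential moment. Apply Proposition \ref{prop:scan}(2) to the descent and then to the ladder step, using \eqref{eq:ladderbound}. For small $\delta$, the conditional moment generating function of the complexity of a full round is at most $E\exp\{\kappa\delta(1+w(C^*)+\#C^*)\}$, whatever the state. This is below $1/\rho$ for small $\delta$, so the sum over the number of rounds converges.
\end{proof}

\subsection{Perfect Sampling with General Service Times}
A ladder step has length at least $(1-U)\hat V$, which has infinite mean when $E[V^2]=\infty$. We now show how to avoid almost all long ladder steps.

\subsubsection{A Pollaczek--Khinchine Formula}
Let $\mathbb Q=P(\cdot\mid W(0)=0)$ and $T(a)=\inf\{t\ge0:t-\Phi(0,t]>a\}$. For a finite set $\xi$ of jobs at times $-s_1,\dots,-s_n<0$, put $s_0=0$ and
\begin{equation}\label{eq:Z}
t_\xi=\min_{0\le j\le n}\big\{s_j+T\big(\xi(-\infty,-s_j)\big)\big\},\qquad Z_\xi=w(\xi)+\Phi(0,t_\xi]-t_\xi .
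\end{equation}
Both quantities are determined by $\xi$ and the input on $(0,T(w(\xi))]$.

\begin{thm}\label{thm:PK}
Let $P(\nu=j)=(1-\rho)\rho^j$ for $j\ge0$. Let $U_i,\hat V_i,\hat C_i$ be copies of $U,\hat V,\hat C$, and let $\Phi$ have law $\mathbb Q$, all independent. Then
\begin{equation}\label{eq:PK}
W_\infty\stackrel d=\sum_{i=1}^\nu U_i\hat V_i+Z_\xi,\qquad \xi=\hat C_1^-\cup\dots\cup\hat C_\nu^- .
\end{equation}
\end{thm}

The sum in \eqref{eq:PK} is the workload of the M/GI/1 queue with arrival rate $\lambda$. The formula resembles the vacation decomposition of \cite{FC}, except that its two terms are dependent through $\nu$. The proof applies the classical rate conservation argument behind Tak\'acs' formula (see \cite{BB}) to a workload with extra jobs that travel with the observer.

\begin{proof}[Proof of Theorem \ref{thm:PK}]
Fix a deterministic $\xi$ and $\alpha>0$. Under $P$, consider the stationary process
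\[
Y(t)=\sup_{u\ge0}\{\Phi[t-u,t]+\xi[-u,0)-u\},
\]
and put $\mathcal L(\xi)=E[e^{-\alpha Y(0)}]$. Let $I(t)=\int_0^t1(W(s)=0)\,ds$ for $t\in\mathbb R$, so that $dW=\Phi(dt)-dt+dI$. For $s\ge0$,
\[
\sup_{u\ge s}\{\Phi[t-u,t]-u\}=W(t-s)+\Phi(t-s,t]-s=W(t)-I(t)+I(t-s).
\]
Since $\xi[-u,0)=\max\{\xi[-s_j,0):s_j\le u\}$, it follows that
\begin{equation}\label{eq:YH}
Y=W-I+H,\qquad H(t)=\max_{0\le j\le n}\{\xi[-s_j,0)+I(t-s_j)\}.
\end{equation}
The function $H$ is Lipschitz and nondecreasing, and $dY=\Phi(dt)-dt+dH$.

By Proposition \ref{prop:palm}, the value of $Y$ just before a typical arrival has Laplace transform $E[\mathcal L(\xi\cup\hat C^-)]$ and is independent of the arriving service time. The increment of $e^{-\alpha Y}$ over $(0,1]$ has mean zero, so
\begin{equation}\label{eq:RCL}
0=\alpha\mathcal L(\xi)-\alpha E\int_0^1e^{-\alpha Y}dH-\lambda\big(1-E[e^{-\alpha V}]\big)E[\mathcal L(\xi\cup\hat C^-)].
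\end{equation}

We now identify the integral. By the ergodic theorem $I$ maps $\mathbb R$ onto $\mathbb R$, and so does $H$. Put $H^{-1}(a)=\inf\{t:H(t)>a\}$ and $\pi(t)=H^{-1}(I(t)+w(\xi))$. The map $I$ carries $dI$ to Lebesgue measure, and $H^{-1}$ carries Lebesgue measure to $dH$. Hence $\pi$ carries $dI$ to $dH$. Also, $\pi$ commutes with time shifts, because a change of origin changes $I$ and $H$ by the same constant. For integers $i,j$, the quantity
\[
E\int1\big(t\in[i,i+1),\ \pi(t)\in[j,j+1)\big)e^{-\alpha Y(\pi(t))}dI(t)
\]
therefore depends only on $j-i$. Summing over $i$ with $j=0$, and over $j$ with $i=0$, gives
\[
E\int_0^1e^{-\alpha Y}dH=E\int_0^1e^{-\alpha Y(\pi(t))}dI(t)=(1-\rho)E_{\mathbb Q}[e^{-\alpha Y(\pi(0))}].
\]
On $\{W(0)=0\}$ we have $I(t)=\sup_{0\le s\le t}(s-\Phi(0,s])$ for $t\ge0$. Thus $\inf\{t:I(t)>a\}=T(a)$ for $a\ge0$. By \eqref{eq:YH}, $\pi(0)=t_\xi$ and $Y(\pi(0))=Z_\xi$.

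Since $1-E[e^{-\alpha V}]=\alpha\mu E[e^{-\alpha U\hat V}]$, equation \eqref{eq:RCL} becomes
\[
\mathcal L(\xi)=(1-\rho)E_{\mathbb Q}[e^{-\alpha Z_\xi}]+\rho\,E[e^{-\alpha U\hat V}]\,E[\mathcal L(\xi\cup\hat C^-)].
\]
Iterate this from $\xi=\emptyset$. The remainder after $n$ iterations is at most $\rho^n$, and the limit is the Laplace transform of \eqref{eq:PK}.
\end{proof}

\subsubsection{A Coin for the Idle Event}
Put $u(\sigma)=P(M_\sigma=0)$. To sample from $\mathbb Q$ by rejection, it suffices to flip a coin with success probability $u(\sigma)/2$.

Fix an integer $k>2/(1-\rho)$ and a ready state $\sigma=(L,x,\Psi)$. The \textit{score} of $\Phi^L$ is $d=\Phi^L(-\infty,0)+U'$, where the independent uniform variable $U'$ on $[0,1]$ only breaks ties. Let $y$ be the largest of $k-1$ independent copies of the score, independent of everything else. Let $\sigma^*=(L,0,\Psi^*)$, where $\Psi^*$ consists of the jobs at negative times of the highest scorer among $k$ independent copies of $\Phi^L$.

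\begin{proposition}\label{prop:identity}
For a ready state $\sigma$,
\begin{equation}\label{eq:identity}
\Big(1-\frac1k\Big)u(\sigma)=1-\rho-\frac1kE[u(\sigma^*)]+\rho\,E\big[1(d\le y,\ g_\tau=0)\,u(\sigma_\tau)\mid\tau<\infty\big].
\end{equation}
The indicator vanishes whenever the overshoot $r=\Phi[-\tau,0)-\tau$ exceeds $x+y$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:identity}]
The variable $M_\sigma$ depends only on $\Phi\setminus\Phi^L$, so it is independent of $(d,y)$. Since $P(d>y)=1/k$, the left side equals $P(M_\sigma=0,d\le y)$. By \eqref{eq:ready}, this is
\[
P(\tau=\infty)-P(\tau=\infty,\ d>y)+P(M_\sigma=0,\ \tau<\infty,\ d\le y).
\]
The first term is $1-\rho$. Given $d>y$, the set $\Phi^L$ is distributed as the highest scorer among $k$ copies. Hence the second probability is $E[u(\sigma^*)]/k$. The third is the last term of \eqref{eq:identity}, by \eqref{eq:markov} at $\tau$. Finally, $X_\sigma(\tau)\ge r-d$, so $g_\tau=0$ and $d\le y$ imply $r\le x+y$.
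\end{proof}

Define the probabilities
\[
p_0=\frac{k(1-\rho)-2}{k-1}>0,\qquad p_1=\frac1{k-1},\qquad p_2=\frac{k\rho}{k-1},
\]
which add up to one. In terms of $c=u/2$, the signed identity \eqref{eq:identity} becomes a mixture:
\begin{equation}\label{eq:mixture}
c(\sigma)=\frac{p_0}2+p_1E[1-c(\sigma^*)]+p_2E\big[1(d\le y,\ g_\tau=0)\,c(\sigma_\tau)\mid\tau<\infty\big].
\end{equation}

\begin{algorithm}[ht]
\caption{$\mathrm{Coin}(\sigma)$}\label{alg:coin}
\begin{algorithmic}
\STATE 1. Perform a descent from $\sigma$. If its gain is positive, \textbf{return} $0$. Otherwise, let $\sigma=(L,x,\Psi)$ be the ready state reached.
\STATE 2. Go to Step 3, 4 or 5 with probability $p_0$, $p_1$ or $p_2$, respectively.
\STATE 3. \textbf{Return} a fair random bit.
\STATE 4. Generate $\sigma^*$ and \textbf{return} $1-\mathrm{Coin}(\sigma^*)$.
\STATE 5. Generate $y$, $\hat V$ and $U$. If $U\hat V>x+y$, \textbf{return} $0$. Otherwise, complete the ladder step with these $\hat V$ and $U$, scan $L$ units further, and find the score $d$. If $d>y$ or $g_\tau>0$, \textbf{return} $0$. Otherwise, \textbf{return} $\mathrm{Coin}(\sigma_\tau)$.
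\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:coin}
For every state $\sigma=(L,x,\Psi)$, Algorithm \ref{alg:coin} terminates almost surely and returns $1$ with probability $u(\sigma)/2$. If $p\ge1$ and $E[V^p]<\infty$, its complexity has $L^p$ norm at most $\kappa(1+L+w(\Psi))$.
\end{proposition}

The proof is in Appendix \ref{apdx:coin}. Its main point is the first test in Step 5. Although $\hat V$ may have infinite mean,
\begin{equation}\label{eq:chi}
\chi(z):=E[\hat V^p;\ U\hat V\le z]=\mu^{-1}E[V^p\min(V,z)]
\end{equation}
is finite, and it is $o(z)$ as $z\to\infty$ by dominated convergence.

\subsubsection{Perfect Sampling Algorithm for $W_\infty$}
Algorithm \ref{alg:main} combines the formula with the coin.

\begin{algorithm}[ht]
\caption{Perfect Sampling of $W_\infty$ under Stability Alone}\label{alg:main}
\begin{algorithmic}
\STATE 1. Generate $\nu$ and $(U_i,\hat V_i,\hat C_i)_{i\le\nu}$, and form $\xi$ as in \eqref{eq:PK}.
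\STATE 2. Scan a new copy of $\Phi$ to the right from $0$ until $L=T(w(\xi))$. Let $\Psi$ consist of the jobs at negative times of the kept clusters.
\STATE 3. If $\mathrm{Coin}(L,0,\Psi)=0$, go to Step 2.
\STATE 4. Compute $Z_\xi$ from the last scan by \eqref{eq:Z}, and \textbf{return} $\sum_{i\le\nu}U_i\hat V_i+Z_\xi$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
Under Assumptions \ref{asp:stable} and \ref{asp:sample}, the output of Algorithm \ref{alg:main} has exactly the law of $W_\infty$, and $E[N]<\infty$. More generally, $E[N^p]<\infty$ for every $p\ge1$ such that $E[V^p]<\infty$. No condition on the birth time density is needed.
\end{thm}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on Step 1. Given the scan of Step 2, the event $\{W(0)=0\}$ has probability $u(L,0,\Psi)$. By Proposition \ref{prop:coin}, each trial is accepted with probability $(1-\rho)/2$, and the accepted clusters have their law under $\mathbb Q$. Theorem \ref{thm:PK} now shows that the output is exact.

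In Step 2 we have $L\le T^*(w(\xi))$ and $w(\Psi)\le\Gamma(L)$. By Propositions \ref{prop:scan} and \ref{prop:coin}, the complexity of one trial has conditional $L^p$ norm at most $\kappa(1+w(\xi))$. The $j$-th trial is independent of the event that it is needed, and this event has probability $((1+\rho)/2)^{j-1}$. By Minkowski's inequality, all trials together have conditional $L^p$ norm at most $\kappa(1+w(\xi))$. Finally, $w(\xi)$ and the complexity of Step 1 belong to $L^p$. Indeed, $\nu$ and $\#\hat C$ have all moments, and the service times in $\xi$ are copies of $V$.
\end{proof}

\begin{remark}
The waiting time of a typical customer has Laplace transform $E[\mathcal L(\hat C^-)]$. It is therefore sampled by the same algorithm, with the same guarantees, after one more independent copy of $\hat C^-$ is added to $\xi$.
\end{remark}

\section{Optimality of the First Moment}\label{sec:lower}
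Fix $\lambda_0,h_1,\mu$ with $\rho<1$, and let $\mathcal M$ be the set of all pairs $(f,G)$ in which $G$ has mean $\mu$. A \textit{black-box sampler} is a randomized procedure that accesses $(f,G)$ only by requesting independent copies of $b$, $V$ and $\hat V$. For every $(f,G)\in\mathcal M$, it must stop almost surely and return a sample of $W_\infty$. It may depend on $\lambda_0,h_1,\mu$ in any way and may do unlimited computation. Algorithm \ref{alg:main} is such a sampler.

\begin{thm}\label{thm:lower}
For every black-box sampler there is a model $(f,G)\in\mathcal M$ on which the number $N$ of requests satisfies $E[N^q]=\infty$ for all $q>1$.
\end{thm}

The obstruction is caused by self-excitement: with Poisson arrivals, a geometric number of requests suffices for every $G$. The proof, in Appendix \ref{apdx:lower}, uses the principle from \cite{NP} and \cite{HNP} that fast simulation forces smooth dependence on the input law. Formula \eqref{eq:PK} reveals a narrow peak in the law of $W_\infty$ that moves too quickly for such smoothness.

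\section{Conclusion}\label{sec:conclusion}
The steady-state workload of every stable Hawkes/GI/1 queue can be sampled exactly with finite expected complexity, and no black-box sampler can guarantee a higher moment. Our complexity bounds are not explicit, and their constants depend on $f$ and $G$. We do not know whether some sampler has an expected complexity bounded in terms of $\rho$ and $h_1$ only. We have not tested the algorithms numerically. Their behavior in heavy traffic and their extension to several servers are also open.

\appendix
\section{Proof of Proposition \ref{prop:scan}}\label{apdx:scan}
We use two facts about a random walk whose increments are in $L^p$, $p\ge1$ \cite[Sections 3.3 and 1.5]{Gut}. If the drift is positive, the passage time over any fixed level is in $L^p$. The walk evaluated at a stopping time in $L^p$ is in $L^p$.

For $l>0$, let $\tilde K(t)$ be the total work of those candidates up to time $t$ that have no other job within distance $l$ behind the tagged job. Here ``behind'' refers to the direction of the scan. This is a compound Poisson process. By dominated convergence and \eqref{eq:extreme}, $E[\tilde K(1)]\to\lambda\mu=\rho$ as $l\to\infty$. Fix $l$ such that $E[\tilde K(1)]<1$ for both directions.

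Put $S(z)=\inf\{t:t-\tilde K(t)>z\}$ and $D(z)=S(z)+\Gamma(S(z))$. Every candidate kept after time $l$ is counted by $\tilde K$. Hence $K(t)\le\Gamma(l)+\tilde K(t)-\tilde K(l)$ for $t\ge l$, and
\begin{equation}\label{eq:D}
T^*(z)+\Gamma(T^*(z))\le l+\Gamma(l)+D'(z+\Gamma(l)),
\end{equation}
where $D'$ is a copy of $D$ independent of $\Gamma(l)$. By the strong Markov property, $D(z)$ is at most a sum of $\lfloor z\rfloor+1$ independent copies of $D(1)$.

(1). We have $\Gamma(1)\in L^p$, so $\|\Gamma(L)\|_p\le\kappa(1+L)$. The two facts above, applied to increments over unit times, give $D(1)\in L^p$. Minkowski's inequality and \eqref{eq:D} then give the first bound.

For the last claim, generate $\Phi^L$ by scanning from $0$ to $L$. A candidate placed in $[j,j+1)$ contributes to $\Phi^L(-\infty,0)$ at most its work lying more than $j$ before its tagged job. Let $\epsilon_j$ be the $L^p$ norm of the sum of these amounts over a unit of scanning time. Then $\epsilon_j\to0$ by dominated convergence, and $\|\Phi^L(-\infty,0)\|_p\le\sum_{j\le L}\epsilon_j=o(L)$.

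(2). Now $\psi(\delta)=\log E[e^{\delta\Gamma(1)}]$ is finite near $0$. By Chernoff's bound, $P(S(1)>t)\le P(\tilde K(t)\ge t-1)$ decays exponentially. The Cauchy--Schwarz inequality and the exponential martingale of $\Gamma$ give
\[
E[e^{\delta D(1)}]\le\big(E[e^{(2\delta+\psi(2\delta))S(1)}]\big)^{1/2},
\]
which is finite for small $\delta$. By Jensen's inequality, $E[e^{\delta D(1)}]$ and $E[e^{\delta\Gamma(l)}]$ are then at most $e^{\kappa\delta}$ for all small $\delta$. Conditioning on $\Gamma(l)$ in \eqref{eq:D} completes the proof.

\section{Proof of Proposition \ref{prop:coin}}\label{apdx:coin}
Every scan is finite, and each call leads to another with probability at most $1-p_0$. So the algorithm terminates. Let $\tilde c(\sigma)$ be the probability that it returns $1$. By \eqref{eq:markov} for the descent, Proposition \ref{prop:identity} and \eqref{eq:mixture}, the functions $\tilde c$ and $c$ satisfy the same affine equation. Subtracting gives $\sup|\tilde c-c|\le(1-p_0)\sup|\tilde c-c|$. Hence $\tilde c=c$.

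A \textit{round} consists of Steps 2--5 of a call together with the descent of the next call, if there is one. Let $A_n$ be the event that round $n$ starts, and let $L_n$ be the first coordinate of its ready state. Then $P(A_n)\le(1-p_0)^{n-1}$. Condition on the past at the start of round $n$, write $L=L_n$, and let $\|\cdot\|$ be the conditional $L^p$ norm.

In Step 4, the $k$ scans have complexity of norm at most $\kappa(1+L)$. The deficit of $\sigma^*$ has norm at most $k\|\Phi^L(-\infty,0)\|_p=o(L)$. By Proposition \ref{prop:scan}, the length and the complexity of the following descent have norm at most $\kappa+o(L)$.

In Step 5, the scans of length $L$ have complexity of norm at most $\kappa(1+L)$, and $E[y]\le\kappa(1+L)$. The ladder step is performed only on $B=\{U\hat V\le x+y\}$. The function $\chi$ in \eqref{eq:chi} is concave and nondecreasing, and $x\le L$. Therefore
\[
E[\hat V^p;B]\le\chi(L+E[y])=o(L).
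\]
The untagged jobs of $C^*$ are independent of $B$, so $\|w(C^*)1_B\|\le\kappa+o(L)$. By \eqref{eq:ladderbound} and two applications of Proposition \ref{prop:scan}, the length and the complexity of the ladder step and the following descent have norm at most $\kappa+o(L)$.

All these bounds depend on the state only through $L$, and they are bounded for bounded $L$. Thus the round has complexity of norm at most $\kappa(1+L)$. Moreover, for fixed $\gamma$ with $(1-p_0)^{1/p}<\gamma<1$,
\[
\|(1+L_{n+1})1_{A_{n+1}}\|\le(1-p_0)^{1/p}(1+L)+\kappa+o(L)\le\gamma(1+L)+\kappa .
\]
The unconditional norms $a_n=\|(1+L_n)1_{A_n}\|_p$ therefore satisfy $a_{n+1}\le\gamma a_n+\kappa\gamma^{n-1}$. Hence all rounds together have complexity of norm at most $\kappa\sum_na_n\le\kappa(1+a_1)$. For the initial state $(L,x,\Psi)$, Proposition \ref{prop:scan} bounds both $a_1$ and the norm of the complexity of the first descent by $\kappa(1+L+w(\Psi))$.

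\section{Proof of Theorem \ref{thm:lower}}\label{apdx:lower}
Rescale time so that $\mu=1$. The metric $\int|f-f'|+\int(1+v)|G-G'|(dv)$ makes $\mathcal M$ complete. The laws of $b$, $V$ and $\hat V$ are continuous in total variation on $\mathcal M$, so $P(N>n)$ is continuous for each $n$. Hence the sets $\{E[N^q]\le B\}$ are closed. By Baire's theorem, it suffices to show that each of them has empty interior when $1<q<3/2$.

Suppose that one of them contains a ball with center $(f_0,G_0)$. We may assume that $G_0$ has bounded support, because a far tail can be replaced by an atom at its conditional mean. For large $m$, let $G^{(m)}$ be the law on $\{1/2,m\}$ with mean $1$. For $t\in[0,1]$, put
\[
f=(1-\varepsilon)f_0+\varepsilon1_{[m/2,\,m/2+1]},\qquad G_t=(1-\varepsilon)G_0+\varepsilon\big((1-t)\delta_1+tG^{(m)}\big),
\]
where $\delta_1$ is the point mass at $1$. Fix $\varepsilon\in(0,1/2)$ so small that all these models lie in the ball. Below, $t\in[1/4,3/4]$ and $m\to\infty$, and the constants $\kappa,c>0$ depend on neither $t$ nor $m$.

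Call a job \textit{big} if its service time is $m$, and \textit{small} otherwise. A job is big with probability $\beta_t=\varepsilon t/(2m-1)$. Small jobs have bounded service times and load $\rho_t=\rho(1-m\beta_t)$. Fix $q'\in(1,q)$ and $\eta\in(0,1/20)$ with $q'(1-6\eta)>1$. Put
\[
a=m^{1/2+\eta},\qquad a'=m^{1/2+2\eta},\qquad\Delta=m^{-1/2+3\eta},\qquad z_t=(1+\rho_t)m/2,
\]
\[
\varphi_t(z)=1(|z-z_t|\le a)-\frac a{a'}\,1(|z-z_t|\le a').
\]
Then $|\varphi_t|\le1$, the support of $\varphi_t$ lies in $(m/4,m)$, and $\varphi_t$ integrates to zero against affine functions.

\medskip\noindent\textbf{Step 1: smoothness in $t$.}
Let $|\varphi|\le1$ and $F(t)=E_t[\varphi(W_\infty)]$. Both $G_t$ and its size-biased version are affine in $t$. Each request can thus be answered using one flip of a coin with bias $t$ and randomness that does not depend on $t$.

Write $F=\sum_{j\ge0}F_j$, where $F_j$ is the contribution of the runs with $2^{j-1}<N\le2^j$, and $F_0$ that of the runs with $N\le1$. Then $F_j$ is the expectation of a function of the first $n=2^j$ flips. Differentiating three times multiplies this function by $(\ell')^3+3\ell'\ell''+\ell'''$, where $\ell$ is the log-likelihood of the flips. Here $\ell'$ is a sum of $n$ bounded, centered, independent terms, and $|\ell''|,|\ell'''|\le\kappa n$. So the multiplier is $O(n^{3/2})$ in $L^p$ for every finite $p$. H\"older's inequality and $P(N>n)\le Bn^{-q}$ give $|F_j'''|\le\kappa2^{j(3/2-q')}$.

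Apply Taylor's formula to the terms with $2^j\le\Delta^{-2}$, and bound the others by $P(N>\Delta^{-2}/2)$. On $[1/2,1/2+\Delta]$, the function $F$ is then within $\kappa\Delta^{2q'}=o(1/m)$ of a quadratic polynomial. Lagrange interpolation at $t_i=(1+i\Delta)/2$, $i=0,1,2$, gives
\begin{equation}\label{eq:smooth}
|F(t)|\le\sum_{i=0}^2|F(t_i)|+o(1/m),\qquad t\in[1/2,1/2+\Delta],
\end{equation}
uniformly in $\varphi$.

\medskip\noindent\textbf{Step 2: the flat part of the law.}
Write the law of \eqref{eq:PK} under $G_t$ as $S_t+R_t$, where $S_t$ is the part on which some $\hat V_i$ equals $m$. Let $W'$ be the right side of \eqref{eq:PK} without the terms that have $\hat V_i=m$. By stationarity, for $z\ge0$,
\[
(1-\rho)E_{\mathbb Q}[T(z)]=\int_0^\infty P(W(0)=0,\ I(s)\le z)\,ds=E\int_{-\infty}^01(-I(s)\le z)\,dI(s)=z .
\]
Also, $Z_\xi\le w(\xi)+\Phi(0,T(w(\xi))]=T(w(\xi))$. It follows that $E[W']\le\kappa$, and so
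\begin{equation}\label{eq:Rtail}
R_t[m/8,\infty)\le P(W'\ge m/8)\le\kappa/m .
\end{equation}
Given $W'$ and the number $j\ge1$ of omitted terms, these terms are independent and uniform on $[0,m]$. The density of their sum is at most $1/m$. On $(0,m)$ it equals $z^{j-1}/((j-1)!\,m^j)$, whose second derivative lies between $0$ and $m^{-3}$. Separating the cases $W'<m/8$ and $W'\ge m/8$, we obtain, uniformly in $s,t\in[1/4,3/4]$,
\begin{equation}\label{eq:flat}
\Big|\int\varphi_t\,dS_s\Big|\le\kappa\Big(\frac{aa'^2}{m^3}+\frac a{m^2}\Big)=o(1/m).
\end{equation}

\medskip\noindent\textbf{Step 3: the peak.}
We claim that $R_t[z_t-a,z_t+a]\ge c/m$. With probability at least $c$, we have $\nu=1$ and $\hat V_1\ne m$, and $\xi$ is a single job $(-s,1)$ with $s\in[m/2,m/2+1]$. In that case $t_\xi=\min(s,T(1))$. Consider the following events under $P$:
\begin{enumerate}[(i)]
\item $W(0)=0$, some job arrives in $(0,1)$, and at most $m$ jobs arrive in $(0,s]$;
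\item all jobs in $(0,s]$ after the first are small;
\item the small jobs in $(0,s]$, excluding the first arrival, have total work within $a/2$ of $\rho_ts$.
\end{enumerate}
By Proposition \ref{prop:palm} and the variance formula for Poisson sums, the number of jobs and the small work in $(0,s]$ have variances at most $\kappa sE[\#\hat C]=O(m)$. Their means are $\rho s$ and $\rho_ts$. Clusters started after time $0$ are independent of $W(0)$, so (i) has probability at least $(1-\rho)(1-e^{-\lambda_0})-o(1)$. Given (i), event (ii) has probability at least $(1-\beta_t)^m\ge c$. Event (iii) fails with probability $o(1)$, by Chebyshev's inequality.

The three events are jointly independent of the service time of the first job after time $0$. With probability at least $c/m$, under $P$ and hence under $\mathbb Q$, they all hold and that job is big. Then $T(1)>s$ and $Z_\xi=1+\Phi(0,s]-s$, which is within $a/2+1$ of $z_t$. Since $U_1\hat V_1$ is bounded, the claim follows. Together with \eqref{eq:Rtail}, \eqref{eq:flat} and $a/a'\to0$, it gives
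\begin{equation}\label{eq:peak}
E_t[\varphi_t(W_\infty)]\ge c/m .
\end{equation}

\medskip\noindent\textbf{Step 4: the contradiction.}
The map $t\mapsto z_t$ is affine, with slope at least $cm$ in absolute value. So there are at least $cm\Delta/a'=cm^\eta$ values of $t$ in $[1/2,1/2+\Delta]$ for which the functions $\varphi_t$ have disjoint supports. By \eqref{eq:Rtail}, one of them satisfies $\sum_i\int|\varphi_t|\,dR_{t_i}=o(1/m)$. For this $t$ and $\varphi=\varphi_t$, estimate \eqref{eq:flat} gives $F(t_i)=o(1/m)$ for $i=0,1,2$. Then \eqref{eq:smooth} contradicts \eqref{eq:peak}, which proves the theorem.

\end{document}
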